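\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\p}{\partial}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Morse--Bott functions with prescribed critical manifolds]{Morse--Bott Functions with Prescribed Critical Manifolds:\\ Existence and a Stable Form of Wilson's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Morse--Bott functions, round handles, normally hyperbolic invariant tori, nonsingular flows, prevalence}
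\subjclass[2020]{57R70, 37D10, 37C10, 37C55}

\begin{abstract}
We determine which closed manifolds $M$ admit a Morse--Bott function all of whose critical components are diffeomorphic to a given closed connected manifold $P$, provided that $\dim M\geq 4\dim P$ or that $P$ is a torus of codimension at least three. Such a function exists if and only if $\chi(M)$ is a multiple of $\chi(P)$. When $P$ is a circle, this is Asimov's theorem on round handles. As an application, we show that every closed $n$-manifold of Euler characteristic zero carries, for each $1\leq k\leq n-3$, an open set of vector fields whose nonwandering sets lie in finitely many normally hyperbolic invariant $k$-tori. We further prove that, for $k\geq2$, the motion on all of these tori is quasi-periodic with positive probability. In particular, having a periodic orbit is not a prevalent property of nonsingular vector fields on any such manifold of dimension at least five.
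\end{abstract}

\maketitle

\section{Introduction and statement of results}

The simplest flows are those in which every orbit runs between finitely many invariant submanifolds, in the order imposed by a Lyapunov function. If the submanifolds are points, Morse theory provides such flows on every closed manifold. If they are to be circles, or tori carrying quasi-periodic motion, existence is no longer automatic and becomes a question about the topology of the phase space. In this paper we answer that question for tori of codimension at least three and, in high dimension, for submanifolds of any prescribed diffeomorphism type. We first recall how it arose.

In 1950, Seifert \cite{Seifert} asked whether every nonsingular vector field on $S^3$ has a periodic orbit. The answer is negative, by work of Schweitzer \cite{Schweitzer} in class $C^1$ and of K.~Kuperberg \cite{Kuperberg} in class $C^\infty$ (see also \cite{KK}). The higher-dimensional version had been disproved earlier by Wilson \cite{Wilson}. He showed that every closed $n$-manifold with $n\geq3$ and Euler characteristic zero carries a nonsingular flow whose limit sets are finitely many $(n-2)$-tori. His construction inserts plugs with a mirror symmetry, and the resulting tori disappear under arbitrarily small perturbations.

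A robust counterpart was found by Asimov \cite{Asimov}, with circles in place of tori. He proved that a closed connected manifold of dimension $n\geq4$ can be decomposed into \emph{round handles} if and only if its Euler characteristic vanishes, and deduced that it then carries a nonsingular Morse--Smale flow. In terms of functions, such a manifold has a Morse--Bott function whose critical set consists of circles (see also \cite{Thurston}). Morgan \cite{Morgan} showed that this fails in dimension three, for instance on hyperbolic manifolds.

Functions whose critical components are all copies of a fixed manifold $P$ were later studied by Bondar \cite{Bondar}, on a suggestion of Sharko. Her work allows degenerate critical sets. It bounds the number of components from below, gives a sufficient condition for existence in terms of filtrations, and constructs examples in low dimensions and on products of spheres. As far as we know, no general existence criterion for nondegenerate functions has been available for any $P$ of dimension at least two, including the $2$-torus. This is the problem we address.

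\subsection{Morse--Bott functions with prescribed critical manifolds}
Manifolds and functions are smooth unless otherwise stated. Given a closed connected manifold $P$, we call a Morse--Bott function a \emph{$P$-Bott function} if each of its critical components is diffeomorphic to $P$. If the components of such a function on a closed manifold $M$ have indices $j_1,\ldots,j_q$, then
\begin{equation}\label{eq:euler}
\chi(M)=\sum_{i=1}^q(-1)^{j_i}\chi(P).
\end{equation}
Our main result says that this is the only obstruction when there is enough room.

\begin{mtheorem}\label{thmA}
Let $M$ and $P$ be closed connected manifolds of dimensions $n\geq4$ and $d\geq1$. Assume the following hypothesis:
\begin{enumerate}[label=$(H)$]
\item\label{hypH} For each $\mu\in\{1,\ldots,n-2\}$, the manifold $P$ is diffeomorphic to a product $P_1\times P_2$ in which $P_1$ embeds in $\R^\mu$ and $P_2$ embeds in $\R^{n-1-\mu}$. Either factor may be a point.
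\end{enumerate}
Then $M$ admits a $P$-Bott function if and only if $\chi(M)$ is an integer multiple of $\chi(P)$. Moreover, \ref{hypH} holds in each of the following cases:
\begin{enumerate}[label=$(\roman*)$]
\item\label{caseT} $P=\T^k$ with $1\leq k\leq n-3$. In this case the function can be chosen so that the positive and negative normal bundles of all critical tori are trivial.
\item\label{caseE} $P$ embeds in $\R^e$ and $n\geq2e$. In particular, \ref{hypH} holds for every $P$ when $n\geq4d$.
\end{enumerate}
\end{mtheorem}

No assumption is made on orientability or on fundamental groups. For example, every closed manifold of dimension at least six and even Euler characteristic has an $S^2$-Bott function, and every closed manifold of dimension at least eight has an $\R P^2$-Bott function. The case $k=1$ of \ref{caseT} is Asimov's theorem, which our proof does not use. Two remarks clarify the role of the dimension.

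\begin{remark}\label{rm:codim2}
By Morgan's theorem, the bound $k\leq n-3$ is optimal for $k=1$. If $k=n-1$, every critical torus is a local extremum, so $M$ is a union of interval bundles over tori and is aspherical. We do not settle the remaining case $k=n-2\geq2$.
\end{remark}

\begin{remark}
For general $P$, a bound on the codimension alone does not suffice. The Morse--Bott inequalities (see \cite{BH}) show that an $n$-manifold with an $S^d$-Bott function has no $\Z/2$-homology in the degrees strictly between $n-d$ and $d$. Hence, for $d<n\leq2d-2$, there is no such function on $S^1\times S^{n-d}\times S^{d-1}$, although its Euler characteristic is zero. The threshold $n\geq2d+2$ that \ref{caseE} gives for $P=S^d$ is therefore optimal up to an additive constant.
\end{remark}

\subsection{A stable form of Wilson's theorem}
The dynamical counterpart of a $P$-Bott function is the following. Normal hyperbolicity is recalled in Section~\ref{sec:prelim}.

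\begin{definition}\label{def:type}
A vector field $X$ on $M$ is \emph{of type $P$ and order $r$} if there are finitely many disjoint $r$-normally hyperbolic invariant submanifolds $\Lambda_1,\ldots,\Lambda_q$, each diffeomorphic to $P$, and a $C^1$ function $V$ that is constant on each $\Lambda_i$ and satisfies $XV<0$ elsewhere.
\end{definition}

For such a field, all points outside $\Lambda_1\cup\dots\cup\Lambda_q$ are wandering, and every orbit tends to one of the $\Lambda_i$ in forward time and to one in backward time. Our second result states that the dynamics on these submanifolds can be prescribed, and that the whole structure survives perturbation.

\begin{mtheorem}\label{thmB}
Let $M$ and $P$ satisfy the hypotheses of Theorem~\ref{thmA}, with $\chi(M)$ a multiple of $\chi(P)$. Let $Y$ be a vector field on $P$ and let $r\geq2$. Then there is a smooth vector field $X_0$ on $M$, of type $P$ and order $r$, whose restriction to each $\Lambda_i$ is smoothly conjugate to $Y$. Every vector field sufficiently $C^r$-close to $X_0$ is also of type $P$ and order $r$.

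In particular, if $\chi(M)=0$ and $1\leq k\leq n-3$, then $M$ carries a nonempty open set of nonsingular vector fields whose nonwandering sets lie in finitely many normally hyperbolic invariant $k$-tori.
\end{mtheorem}

Thus, at the cost of one dimension, the tori in Wilson's theorem can be made normally hyperbolic. Other choices of $Y$ are also of interest. If $Y$ is a transitive Anosov flow, we obtain on every closed connected manifold with $\chi(M)=0$ and $n\geq4\dim P$ an Axiom~A flow without cycles whose basic sets are all copies of $Y$.

\subsection{Abundance of quasi-periodic motion}
By Pugh's general density theorem \cite{Pugh}, a $C^1$-generic nonsingular vector field on a closed manifold has a periodic orbit. One may ask whether the same holds for almost every vector field. Constructions by plugs rely on exact symmetries and do not answer this question, but Theorem~\ref{thmB} reduces it to the study of finitely many flows on tori.

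Let $\cQ_k$ be the set of smooth vector fields on $M$, of type $\T^k$ and order at least one, whose flow on each $\Lambda_i$ is $C^1$-conjugate to a linear flow with Diophantine frequency vector. For $k\geq2$, such a field has no zeros and no periodic orbits. Following \cite{HSY}, a Borel set $S$ of smooth vector fields is \emph{shy} if some compactly supported Borel probability measure vanishes on all translates of $S$. Subsets of such sets are also called shy, and complements of shy sets are \emph{prevalent}.

\begin{mtheorem}\label{thmC}
Let $M$ be a closed connected $n$-manifold with $\chi(M)=0$, and let $2\leq k\leq n-3$. The following hold:
\begin{enumerate}[label=$(\roman*)$]
\item\label{Cfinite} If $\cV_1\subset\cV_2\subset\cdots$ are finite-dimensional spaces of smooth vector fields whose union is dense in the $C^\infty$ topology, then $\cQ_k\cap\cV_m$ contains a set of positive Lebesgue measure in $\cV_m$ for all large $m$.
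\item\label{Cshy} The set $\cQ_k$ is not shy. In particular, having a zero or a periodic orbit is not a prevalent property of vector fields on $M$.
\end{enumerate}
\end{mtheorem}

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes terminology and states the standard facts we use. In Section~\ref{sec:trading} we prove the central technical result, which exchanges a pair of Morse critical points for two copies of $P$. Section~\ref{sec:kam} adapts the Arnold--Moser theorem to several tori depending on common parameters. Theorem~\ref{thmA} is proved in Section~\ref{sec:proofA}, and Theorems~\ref{thmB} and~\ref{thmC} in Section~\ref{sec:proofBC}. Section~\ref{sec:poly} applies these results to polynomial vector fields on spheres.

\section{Morse--Bott functions and normal hyperbolicity}\label{sec:prelim}

A \emph{cobordism} is a compact manifold $W$ with $\p W=\p_-W\sqcup\p_+W$. Functions on $W$ are required to take their minimum exactly on $\p_-W$, their maximum exactly on $\p_+W$, and to have no critical points on the boundary.

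By the Morse--Bott lemma (see \cite{BH}), a critical component $C$ of a Morse--Bott function $f$ has a neighborhood that can be identified with a neighborhood of the zero section in a sum $E^-\oplus E^+$ of Euclidean vector bundles over $C$, in such a way that
\begin{equation}\label{eq:MB}
f=f(C)-|x|^2+|y|^2,\qquad (x,y)\in E^-\oplus E^+.
\end{equation}
The rank of $E^-$ is the \emph{index} of $C$. We write $x\p_x$ and $y\p_y$ for the fiberwise radial vector fields. A vector field $\xi$ is \emph{gradient-like} for $f$ if $\xi f>0$ off the critical set and $\xi=-x\p_x+y\p_y$ in suitable coordinates \eqref{eq:MB} near each critical component. Such fields always exist. Note that $f$ increases along their orbits.

\subsection{Modifications of functions}
The first tool allows us to reorder critical components.

\begin{lemma}[Rearrangement]\label{lem:rearr}
Let $f:W\to[\alpha,\beta]$ be a Morse--Bott function with gradient-like field $\xi$. Suppose that its critical set is $K\sqcup K'$, where $K$ and $K'$ are unions of components, $f$ is constant on each of $K$ and $K'$, and no orbit of $\xi$ joins $K$ and $K'$. Then there is a Morse--Bott function with the same critical set and the same gradient-like field, which equals $f$ near $\p W$, differs from $f$ by constants near $K$ and $K'$, and takes any prescribed values in $(\alpha,\beta)$ on $K$ and on $K'$.
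\end{lemma}

\begin{proof}
For Morse functions this is \cite[Theorem 4.1 and Extension 4.2]{Milnor}, and the proof is the same. The set of points whose orbits tend to $K$ in some time direction and the corresponding set for $K'$ are compact and disjoint. All other orbits run from $\p_-W$ to $\p_+W$. Hence there is a smooth $\rho:W\to[0,1]$, constant along orbits, that equals $0$ near the first set and $1$ near the second. Let $g_0$ and $g_1$ be diffeomorphisms of $[\alpha,\beta]$ that are the identity near the endpoints and are the required translations near $f(K)$ and $f(K')$, respectively. The function $(1-\rho)\,g_0\circ f+\rho\, g_1\circ f$ has the stated properties.
\end{proof}

We also use the following facts about Morse functions on an $n$-dimensional cobordism $W$, all taken from \cite{Milnor}.
\begin{enumerate}[label=$(M_\arabic*)$]
\item\label{Miso} An isotopy of a regular level $L$ can be realized by changing the gradient-like field just above $L$. This moves the descending spheres in $L$ of the higher critical points by the isotopy and leaves the ascending spheres of the lower ones unchanged (Lemma 4.7).
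\item\label{Mcancel} Suppose that $f$ has exactly two critical points, of indices $\mu$ and $\mu+1$, joined by a single orbit along which their ascending and descending manifolds meet transversally. Then $f$ can be replaced by a function without critical points that agrees with $f$ near $\p W$. The gradient-like field need only be changed in an arbitrarily small neighborhood of the closure of that orbit (Theorem 5.4).
\item\label{Mnice} If $W$ is connected and $\p_\pm W\neq\emptyset$, there is a Morse function with no critical points of index $0$ or $n$. Pairs of critical points of indices $\mu,\mu+1$ can be added at will, and the function can be made self-indexing without changing the number of points of each index (Theorem 8.1, Lemma 8.2 and Theorem 4.8).
\end{enumerate}

\subsection{Normal hyperbolicity}
A compact $C^1$ submanifold $\Lambda$, invariant under a flow $\phi_t$, is \emph{$r$-normally hyperbolic} if there are a continuous invariant splitting $TM|_\Lambda=T\Lambda\oplus E^u\oplus E^s$ and constants $C>0$ and $b>ra\geq0$ such that, for $t\geq0$,
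\[
\|D\phi_{\pm t}|_{T\Lambda}\|\leq Ce^{at},\qquad \|D\phi_t|_{E^s}\|\leq Ce^{-bt},\qquad\|D\phi_{-t}|_{E^u}\|\leq Ce^{-bt}.
\]

\begin{theorem}[\cite{Fenichel}, {\cite[Theorem 4.1]{HPS}}]\label{thm:persist}
Let $\Lambda$ be a smooth $r$-normally hyperbolic invariant submanifold of a smooth vector field $X_0$. Every vector field $X$ sufficiently $C^r$-close to $X_0$ has an $r$-normally hyperbolic invariant submanifold that is the graph of a $C^r$ section $\sigma_X$ of the normal bundle of $\Lambda$. Moreover, $\sigma_X\to0$ in $C^r$ as $X\to X_0$ in $C^r$.
\end{theorem}

\section{Handle trading in families: a general result}\label{sec:trading}

Asimov's proof merges two independent handles of adjacent indices into one round handle. For a general $P$ this cannot be imitated directly, because a critical copy of $P$ accounts for at least as many Morse critical points as the sum of its Betti numbers. We use instead a parametrized version of Smale's handle trading \cite{Smale} (see also \cite[Section 8]{Milnor}). We create two critical copies of $P$ that cancel each other, and position them so that they intercept all but one of the orbits joining two given critical points. Those two points can then be cancelled, and the copies of $P$ remain.

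\begin{theorem}\label{thm:trade}
Let $1\leq\mu\leq n-2$, and let $f$ be a Morse function on an $n$-dimensional cobordism $W$. Assume that:
\begin{enumerate}[label=$(T_\arabic*)$]
\item The critical points of $f$ are $a_1,\ldots,a_q$, of index $\mu$ and on a common level, and $b_1,\ldots,b_q$, of index $\mu+1$ and on a common higher level;
\item A regular level $L$ between these two is connected;
\item $P=P_1\times P_2$, where $P_1\subset\R^\mu$ and $P_2\subset\R^{n-1-\mu}$ are closed connected submanifolds.
\end{enumerate}
Then $W$ has a $P$-Bott function with $2q$ critical components that agrees with $f$ near $\p W$. If $P_1$ and $P_2$ have trivial normal bundles, then the bundles $E^\pm$ of all these components are trivial.
\end{theorem}

\subsection{The birth of two critical manifolds}
Let $E_1\to P_1$ and $E_2\to P_2$ be Euclidean vector bundles, with $E_1$ of rank $j\geq1$. We denote the points of $E=E_1\times E_2$ by $(v,w)$ and identify each base with the zero section. The next lemma is the usual birth of critical points, carried out in every fiber, together with a description of the orbits that it intercepts.

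\begin{lemma}\label{lem:birth}
There are a Morse--Bott function $F:E\times[0,1]\to[0,1]$ and a gradient-like field $\Xi$, equal to the last coordinate $t$ and to $\p_t$ outside a compact subset of $E\times(0,1)$, with the following properties:
\begin{enumerate}[label=$(\alph*)$]
\item\label{b1} The critical set consists of two copies $C$ and $C'$ of $P_1\times P_2$, of indices $j$ and $j+1$, with $F(C)<F(C')$. Their bundles $E^\pm$ are trivial if $E_1$ and $E_2$ are.
\item\label{b2} If the forward orbit of $(v,w,0)$ tends to $C$, then $|v|=1$ and $|w|=0$.
\item\label{b3} For $p\in P_2$, the backward orbit of $(v,p,1)$ either tends to $C$ or reaches a point $(v',p,0)$ with $|v'|>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $E\times\R$, with last coordinate $\tau$, consider
\[
F_0=\tau-|v|^2+|w|^2,\qquad \Xi_0=\p_\tau-v\p_v+w\p_w.
\]
The field $\Xi_0$ is complete, $\Xi_0F_0\geq1$, and its orbits are the fibers of $(v,w,\tau)\mapsto(e^\tau v,e^{-\tau}w)$. Therefore
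\[
\Phi(v,w,\tau)=\big(e^\tau v,\ e^{-\tau}w,\ F_0(v,w,\tau)\big)
\]
is a diffeomorphism of $E\times\R$. It takes $F_0$ to the last coordinate and $\Xi_0$ to a positive multiple of the vertical field.

Choose $g:\R\to\R$ equal to the identity outside a compact interval and with exactly two critical points $\tau_1<\tau_2$. We require $g'(\tau)=-(\tau-\tau_1)$ near $\tau_1$ and $g'(\tau)=\tau-\tau_2$ near $\tau_2$. Choose a compactly supported $\zeta:[0,\infty)\to[0,1]$, equal to $1$ near $0$, with $\sup|\zeta'|\cdot\sup|g(\tau)-\tau|<1$. Define
\[
F_1=F_0+(g(\tau)-\tau)\,\zeta(|v|^2+|w|^2),\qquad \Xi_1=(\p_\tau F_1)\,\p_\tau-v\p_v+w\p_w.
\]
Then
\[
\Xi_1F_1=(\p_\tau F_1)^2+2|v|^2\big(1-(g-\tau)\zeta'\big)+2|w|^2\big(1+(g-\tau)\zeta'\big),
\]
which is positive unless $|v|=|w|=0$ and $g'(\tau)=0$. Near the zero section, $F_1=g(\tau)-|v|^2+|w|^2$. Hence $F_1$ is Morse--Bott, $\Xi_1$ is gradient-like, and the critical components
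\[
C=P_1\times P_2\times\{\tau_2\},\qquad C'=P_1\times P_2\times\{\tau_1\}
\]
satisfy \ref{b1}.

The pairs $(F_0,\Xi_0)$ and $(F_1,\Xi_1)$ agree outside a compact set. Take $R$ so large that $|F_0|<R$ and $|F_1|<R$ on that set. We identify $\{|F_1|\leq R\}=\{|F_0|\leq R\}$ with $E\times[0,1]$ by means of $\Phi$ and an affine change of the last coordinate. After multiplying $\Xi_1$ by a positive function equal to $1$ near $C\cup C'$, we obtain $F$ and $\Xi$.

It remains to describe the orbits. The flow of $\Xi_1$ fixes base points and multiplies $v$ and $w$ by $e^{-s}$ and $e^{s}$ in time $s$. In particular, only orbits with $|w|=0$ can tend to $C$ in forward time. On $\{|w|=0\}$, the coordinates $\tau$ and $\rho=|v|$ satisfy a planar system with $\dot\rho=-\rho$. Its equilibria are a sink $(\tau_1,0)$ and a saddle $(\tau_2,0)$, and the saddle has exactly one stable separatrix in $\{\rho>0\}$. Every backward orbit with $\rho>0$ has $\rho\to\infty$ and so reaches the bottom level $F_1=-R$.

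Parametrize the bottom level of this planar system by the radius $e^\tau\rho\in[0,\infty)$ given by $\Phi$. Exactly one radius $\rho_*>0$ belongs to the separatrix. An orbit starting at any other radius either tends to the sink or reaches the top level, and both conditions are open. The orbit of radius $0$ tends to the sink. By connectedness, so do all orbits of radius less than $\rho_*$. Consequently, a backward orbit from the top level with $\rho>0$ reaches the bottom at a radius greater than $\rho_*$. The backward orbit from the top level with $\rho=0$ tends to the saddle. Rescaling the fibers of $E_1$ so that $\rho_*=1$, we obtain \ref{b2} and \ref{b3}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:trade}}
Fix a gradient-like field $\xi$. Let $A_i\subset L$ be the ascending sphere of $a_i$, and let $B_i\subset L$ be the descending sphere of $b_i$. Their dimensions are $n-1-\mu\geq1$ and $\mu\geq1$. The $A_i$ are pairwise disjoint, as are the $B_i$. Write $A=\bigcup_iA_i$.

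Since $L$ is connected and $\dim L\geq2$, an isotopy of $L$ brings a point of each $B_i$ to a point of $A_i$ and makes the two spheres transverse there. A further small isotopy makes all the $B_i$ transverse to $A$ without destroying these intersections. By \ref{Miso}, we may therefore assume that each $B_i$ is transverse to $A$ and contains a point $x_i\in A_i$. Our task is to remove the finite set
\[
N_i=(B_i\cap A)\setminus\{x_i\}.
\]

Let $E_1$ and $E_2$ be the normal bundles of $P_1\subset\R^\mu$ and $P_2\subset\R^{n-1-\mu}$. Since $B_i\setminus\{x_i\}$ is diffeomorphic to $\R^\mu$, a tubular neighborhood of $P_1$ gives an open embedding $e_i:E_1\to B_i\setminus\{x_i\}$. A finite subset of $\R^\mu$ can be moved into any nonempty open set by a diffeomorphism, so we may assume that
\begin{equation}\label{eq:swallow}
N_i\subset e_i(\{|v|<1\}).
\end{equation}
The compact set $e_i(\{|v|=1\})$ then misses $A$.

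Descending spheres have trivial normal bundles. Choose pairwise disjoint tubular neighborhoods $B_i\times\R^{n-1-\mu}\subset L$, and a ball $D\subset\R^{n-1-\mu}$ about the origin so small that $e_i(\{|v|=1\})\times D$ misses $A$ for every $i$. Embed $E_2$ as an open subset of $D$, with some point $p\in P_2$ sent to the origin. Taking products, we obtain open embeddings $\iota_i:E\to L$ with disjoint images such that
\begin{equation}\label{eq:position}
\iota_i(\{|v|=1\})\cap A=\emptyset,\qquad \iota_i(E)\cap\bigcup_lB_l=\iota_i(E_1\times\{p\})=e_i(E_1).
\end{equation}

After rescaling $\xi$, we identify a thin slab just above $L$ with $L\times[0,1]$, so that $\xi=\p_t$ and $f$ is an increasing affine function of $t$. In each column $\iota_i(E)\times[0,1]$, replace $t$ and $\p_t$ by the function and field of Lemma~\ref{lem:birth}. This gives a Morse--Bott function $f_1$ with gradient-like field $\xi_1$ and new critical components $C_i$ and $C_i'$. In increasing order, the four critical levels are those of the $a_i$, the $C_i$, the $C_i'$, and the $b_i$. Orbits enter and leave a column only through its bottom and top.

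\begin{lemma}\label{lem:orbits}
For all $i$ and $l$, the field $\xi_1$ has no orbit from $a_l$ to $C_i$ and no orbit from $C_l'$ to $b_i$. It has no orbit from $a_l$ to $b_i$ if $l\neq i$, and exactly one if $l=i$. Along that orbit, the ascending manifold of $a_i$ and the descending manifold of $b_i$ are transverse.
\end{lemma}

\begin{proof}
By \ref{b2}, an orbit tending to $C_i$ in forward time crosses $L$ in $\iota_i(\{|v|=1\})$. This set misses $A$ by \eqref{eq:position}, which proves the first claim.

A nonconstant orbit tending to $b_i$ in forward time passes through a point $(x,1)$ with $x\in B_i$. We follow it backward. If $x\in e_i(E_1)$, then by \ref{b3} the orbit either tends to $C_i$ or reaches $L$ in $e_i(\{|v|>1\})$. The latter set misses $A$, by \eqref{eq:swallow} and because $x_i\notin e_i(E_1)$. If $x\notin e_i(E_1)$, then by \eqref{eq:position} the orbit avoids all columns and reaches $L$ at $x$. In this case $x\in A$ only if $x=x_i$.

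Thus the orbit never comes from any $C'_l$, and it comes from some $a_l$ only if it is the orbit through $x_i$. The field was not changed near that orbit, so transversality is preserved.
\end{proof}

Cut $W$ along a level of $f_1$ between the $C_i$ and the $C_i'$. By Lemma~\ref{lem:orbits}, we can apply Lemma~\ref{lem:rearr} to both halves. In the lower half we move the $C_i$ below the $a_i$, and in the upper half we move the $C_i'$ above the $b_i$. The field $\xi_1$ is unchanged, and now some slab contains the $a_i$, the $b_i$, and no other critical points.

Use Lemma~\ref{lem:rearr} again to raise $a_1$ slightly above the other $a_i$ and to lower $b_1$ slightly below the other $b_i$. The points $a_1$ and $b_1$ are then alone in a smaller slab, where \ref{Mcancel} removes them. In that slab, the descending manifolds of the other $b_i$ form a compact set disjoint from the closure of the orbit joining $a_1$ to $b_1$. We change the field only away from this set, so the connections between the remaining points are unaffected. Repeating the argument removes all the pairs $a_i,b_i$. The critical components that remain are the $C_i$ and the $C_i'$, and the assertion about their normal bundles follows from \ref{b1}. \qed

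\section{Quasi-periodic motion in families of flows on tori}\label{sec:kam}

For Theorem~\ref{thmC} we must make the flows on several tori quasi-periodic at once. We deduce this from the normal form theorem of Arnold \cite{Arnold} and Moser \cite{Moser}. In this section, and in the proof of Theorem~\ref{thmC}, $\T^k=\R^k/2\pi\Z^k$ with $k\geq2$ and $|\cdot|$ is the maximum norm. For $\gamma>0$, let
\[
D_\gamma=\{\omega\in\R^k:\ |\langle l,\omega\rangle|\geq\gamma|l|^{-k}\text{ for all }l\in\Z^k\setminus\{0\}\}.
\]
The union of these sets has full measure, and we fix $\gamma$ so that $D_\gamma$ has positive measure. The finitely differentiable version below is contained in \cite[Theorem A and the remark closing Section 4]{Paulusch}; see also \cite{Poschel}.

\begin{theorem}[Arnold, Moser]\label{thm:kam}
There is $\eta>0$, depending only on $k$ and $\gamma$, with the following property. If $\omega\in D_\gamma$ and $u$ is a vector field on $\T^k$ with $\|u-\omega\|_{C^{k+2}}\leq\eta$, then there are $c\in\R^k$ and a $C^1$ diffeomorphism $h$ of $\R^k$, with $h-\mathrm{id}$ periodic, such that
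\[
Dh\cdot\omega=(u+c)\circ h\qquad\text{and}\qquad\|Dh-I\|_{C^0}\leq\tfrac13.
\]
\end{theorem}

This statement says nothing about dependence on parameters. The Lipschitz estimates that we need follow from it by taking time averages.

\begin{lemma}\label{lem:measure}
Let $\omega_0$ be a density point of $D_\gamma$, let $0<\delta\leq\eta$, and let
\[
B_\delta=\{\lambda=(\lambda_1,\ldots,\lambda_q)\in(\R^k)^q:|\lambda|\leq\delta\}.
\]
Suppose that the vector fields $u_{i,\lambda}$ on $\T^k$, for $1\leq i\leq q$ and $\lambda\in B_\delta$, satisfy:
\begin{enumerate}[label=$(K_\arabic*)$]
\item\label{K1} $\|u_{i,\lambda}-\omega_0\|_{C^{k+2}}\leq\eta/2$;
\item\label{K2} $\|u_{i,0}-\omega_0\|_{C^0}\leq\delta/3$;
\item\label{K3} $\|u_{i,\lambda'}-u_{i,\lambda}-(\lambda_i'-\lambda_i)\|_{C^0}\leq|\lambda'-\lambda|/6$.
\end{enumerate}
Then the set of $\lambda\in B_\delta$ for which each of $u_{1,\lambda},\ldots,u_{q,\lambda}$ is $C^1$-conjugate to a constant field in $D_\gamma$ is not a null set.
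\end{lemma}

\begin{proof}
The set $D=\{\omega\in D_\gamma:|\omega-\omega_0|\leq\delta/2\}$ has positive measure. For $\lambda\in B_\delta$ and $\omega\in D$, hypothesis \ref{K1} allows us to apply Theorem~\ref{thm:kam} to $u_{i,\lambda}$. Let $c_i(\lambda,\omega)$ be a constant that it provides.

Consider two pairs $(\lambda,\omega)$ and $(\lambda',\omega')$, with constants $c$ and $c'$. Let $H$ be the inverse of the conjugacy for the first pair, so that $DH\cdot(u_{i,\lambda}+c)=\omega$ and $\|DH-I\|_{C^0}\leq1/2$. Put $\Delta=\lambda_i'-\lambda_i+c'-c$. By \ref{K3},
\[
u_{i,\lambda'}+c'=u_{i,\lambda}+c+\Delta+E,\qquad\|E\|_{C^0}\leq|\lambda'-\lambda|/6.
\]
A lifted orbit $\theta(t)$ of $u_{i,\lambda'}+c'$ satisfies $H(\theta(t))=\omega't+O(1)$, while
\[
\frac{d}{dt}H(\theta(t))=\omega+DH\cdot(\Delta+E).
\]
Averaging over time gives
\begin{equation}\label{eq:avg}
|\omega'-\omega-\Delta|\leq\tfrac12|\Delta|+\tfrac14|\lambda'-\lambda|.
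\end{equation}

Now fix $\Omega=(\omega_1,\ldots,\omega_q)\in D^q$ and define $G_i(\lambda)=\lambda_i+c_i(\lambda,\omega_i)$. Taking $\omega'=\omega=\omega_i$ in \eqref{eq:avg} shows that $G=(G_1,\ldots,G_q)$ is Lipschitz with constant $1/2$. Moreover, $\omega_i$ is the time average of $u_{i,\lambda}+c_i(\lambda,\omega_i)$ along its own orbits. Hence, by \ref{K2} and \ref{K3},
\[
|G_i(\lambda)|\leq|\omega_i-\omega_0|+\|u_{i,\lambda}-\omega_0-\lambda_i\|_{C^0}\leq\frac\delta2+\frac\delta3+\frac\delta6=\delta.
\]
So $G$ is a contraction of $B_\delta$. At its fixed point $\lambda(\Omega)$ all the constants $c_i$ vanish, and $u_{i,\lambda(\Omega)}$ is conjugate to $\omega_i$ for every $i$.

Finally, \eqref{eq:avg} with $c=c'=0$ yields $|\Omega'-\Omega|\leq2|\lambda(\Omega')-\lambda(\Omega)|$. Thus $\lambda(\Omega)\mapsto\Omega$ is a well-defined Lipschitz map onto $D^q$. Lipschitz maps between subsets of $\R^{kq}$ preserve null sets, so its domain is not null.
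\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:proofA}

Necessity is \eqref{eq:euler}. For sufficiency, we first absorb the Euler characteristic of $M$ into a few copies of $P$. We then choose a Morse function on the rest of $M$ whose critical points come in pairs of adjacent indices, and apply Theorem~\ref{thm:trade} to these pairs. We begin by checking the two cases listed in the statement.

\subsection{Verification of hypothesis \ref{hypH}}
Recall that, for $i\geq1$, the torus $\T^i$ embeds in $\R^{i+1}$ with trivial normal bundle. In case \ref{caseT}, given $\mu$, put $i=\min\{k,\mu-1\}$ and write $\T^k=\T^i\times\T^{k-i}$. The first factor embeds in $\R^\mu$. The second is either a point or has dimension $k-\mu+1\leq n-2-\mu$, so it embeds in $\R^{n-1-\mu}$. Both embeddings can be taken with trivial normal bundle.

In case \ref{caseE}, the numbers $\mu$ and $n-1-\mu$ add up to at least $2e-1$, so one of them is at least $e$. We take the corresponding factor to be $P$ and the other to be a point. By Whitney's embedding theorem, $e=2d$ is always possible.

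\subsection{Reduction to a cobordism of Euler characteristic zero}
Hypothesis \ref{hypH} with $\mu=1$ shows that $P$ embeds in $\R^{n-2}$. In particular, $n-d\geq3$. In case \ref{caseT} we take this embedding to have trivial normal bundle. Since $\chi(M)$ is a multiple of $\chi(P)$, there are integers $s\geq1$ and $s'\geq0$ with
\begin{equation}\label{eq:count}
\chi(M)=\big(s-s'+(-1)^{n-d}\big)\chi(P).
\end{equation}

Embed $s+1$ copies of $P$ in disjoint balls of $M$, through $\R^{n-2}\subset\R^n$. Let $M_0$ be the union of closed tubular neighborhoods of the first $s$ copies, and let $M_+$ be such a neighborhood of the last. The squared norm in the fibers is a $P$-Bott function on $M_0$, and its negative is one on $M_+$. The closure $W_0$ of $M\setminus(M_0\cup M_+)$ is connected, because $n-d\geq3$.

Apply Lemma~\ref{lem:birth} with $P_1$ a point, $E_1=\R$, and $E_2$ the normal bundle of $P\subset\R^{n-2}$. Then $E$ is an open subset of $\R^{n-1}$, so $s'$ disjoint copies of it fit in $\p M_0$. Insert the corresponding models in a collar $\p M_0\times[0,1]\subset W_0$, and choose $t_*$ between $F(C)$ and $F(C')$. Let $M_-$ be the union of $M_0$ and the part $\{F\leq t_*\}$ of the collar. It carries a $P$-Bott function with $s$ components of index $0$ and $s'$ of index $1$.

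Let $W$ be the closure of $M\setminus(M_-\cup M_+)$, with $\p_\pm W=\p M_\pm$. Up to homotopy, $W_0$ is obtained from $W$ by attaching $s'$ disc bundles over $P$, of rank $n-d-1\geq2$, along their sphere bundles. These sphere bundles are connected, so $W$ is connected. Additivity of the Euler characteristic gives
\[
\chi(M)=(s-s')\chi(P)+\chi(W,\p_-W)+(-1)^{n-d}\chi(P),
\]
and hence $\chi(W,\p_-W)=0$ by \eqref{eq:count}. It suffices to find a $P$-Bott function on $W$, since the three functions can then be joined along collars.

\subsection{Pairing the critical points and finishing the proof}
By \ref{Mnice}, $W$ has a Morse function with $c_\mu$ critical points of index $\mu$, where $c_0=c_n=0$. Define
\[
q_0=0,\qquad q_\mu=c_\mu-q_{\mu-1}\quad(1\leq\mu\leq n-1).
\]
Then $q_{n-1}=\pm\chi(W,\p_-W)=0$. For $1\leq\mu\leq n-2$, adding a pair of indices $\mu,\mu+1$ increases $q_\mu$ by one and leaves the other $q$'s unchanged. We may thus assume that all $q_\mu\geq0$ and that the function is self-indexing.

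Since $c_\mu=q_{\mu-1}+q_\mu$, Lemma~\ref{lem:rearr} allows us to move $q_{\mu-1}$ of the points of index $\mu$ to the level $\mu-\frac14$ and the other $q_\mu$ to the level $\mu+\frac14$. Call the resulting function $f$. All its critical points lie in the interiors of the slabs
\[
W_\mu=f^{-1}([\mu,\mu+1]),\qquad1\leq\mu\leq n-2.
\]
The slab $W_\mu$ contains exactly $q_\mu$ points of index $\mu$ on one level and $q_\mu$ points of index $\mu+1$ on a higher level.

The middle level $L_\mu=f^{-1}(\mu+\frac12)$ is connected. Indeed, $W$ is obtained from a neighborhood of $L_\mu$ by attaching handles of index at least $\mu+1\geq2$ on the upper side and at least $n-\mu\geq2$ on the lower side. Such handles do not change the number of components, and $W$ is connected.

Together with \ref{hypH}, this verifies the assumptions of Theorem~\ref{thm:trade} on each $W_\mu$. The functions that it provides agree with $f$ near $\p W_\mu$, so they fit together into a $P$-Bott function on $W$. In case \ref{caseT}, all the embeddings used have trivial normal bundles, and therefore all the bundles $E^\pm$ are trivial. \qed

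\section{Proof of Theorems \ref{thmB} and \ref{thmC}}\label{sec:proofBC}

\subsection{Proof of Theorem~\ref{thmB}}
Let $f$ be a $P$-Bott function on $M$, with critical components $\Lambda_1,\ldots,\Lambda_q$ and gradient-like field $\xi$. Identify each $\Lambda_i$ with $P$. Using metric connections on $E^-$ and $E^+$, lift $Y$ horizontally to a field $Y_i$ near $\Lambda_i$. Its flow preserves $|x|$ and $|y|$, so $Y_if=0$ by \eqref{eq:MB}. Let $\psi_i$ be cutoff functions with disjoint supports in the neighborhoods where \eqref{eq:MB} holds, each equal to $1$ near $\Lambda_i$. For $\kappa>0$, define
\begin{equation}\label{eq:X0}
X_0=-\kappa\xi+\sum_{i=1}^q\psi_iY_i.
\end{equation}
Then $X_0f=-\kappa\,\xi f<0$ off the critical set, and $X_0=Y$ on each $\Lambda_i$. Near $\Lambda_i$, the flow is linear in the fibers and multiplies $|x|$ by $e^{\kappa t}$ and $|y|$ by $e^{-\kappa t}$. The derivative of the flow of $Y$ is bounded by $Ce^{a|t|}$ for some $a\geq0$. If $\kappa>ra$, each $\Lambda_i$ is $r$-normally hyperbolic, and $X_0$ is of type $P$ and order $r$.

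Now let $X$ be $C^r$-close to $X_0$. Theorem~\ref{thm:persist} provides $r$-normally hyperbolic invariant graphs of $C^r$-small sections $\sigma_{i,X}$, and it remains to find a Lyapunov function. Let $\Psi$ be the map that sends a point $z=(x,y)$ in the fiber over $\theta\in\Lambda_i$ to $z-\psi_i(z)\sigma_{i,X}(\theta)$, extended by the identity. It is a diffeomorphism of $M$, $C^r$-close to the identity, and it takes the graphs to the $\Lambda_i$. Since $r\geq2$, the field $\tilde X=\Psi_*X$ is $C^1$-close to $X_0$, and both fields are tangent to each $\Lambda_i$.

In a local orthonormal trivialization, $f$ depends only on $z$. The fiber component of $\tilde X-X_0$ vanishes at $z=0$ and is $C^1$-small. Therefore, on a fixed neighborhood of $\Lambda_i$,
\[
\tilde Xf\leq-2\kappa|z|^2+\varepsilon|z|^2,
\]
where $\varepsilon\to0$ as $X\to X_0$. Outside these neighborhoods, $\tilde Xf<0$ by compactness. Hence $V=f\circ\Psi$ satisfies Definition~\ref{def:type} for $X$.

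The last assertion of the theorem follows by taking $P=\T^k$ and $Y$ a nonzero constant field. \qed

\subsection{Proof of Theorem~\ref{thmC}}
Let $r=k+2$, and let $\omega_0$ be a density point of $D_\gamma$. Take $X_0$ as in \eqref{eq:X0}, with $P=\T^k$, $Y=\omega_0$ and $\kappa=1$. By Theorem~\ref{thmA}, the bundles $E^\pm$ may be assumed trivial, and we use the trivial connections. Each $\Lambda_i$ then has a compact neighborhood $U_i$, with coordinates $(\theta,z)\in\T^k\times\R^{n-k}$ and convex fibers, on which $\psi_i=1$ and
\[
X_0=(\omega_0,Jz),
\]
where $J$ is diagonal with entries $\pm1$. We write $X=(X^\theta,X^z)$ in these coordinates, and $\|\cdot\|_0$ for the supremum norm over $\bigcup_iU_i$. For $X$ near $X_0$, the flow on the $i$-th invariant torus is that of
\[
u_{i,X}(\theta)=X^\theta(\theta,\sigma_{i,X}(\theta)).
\]

\begin{lemma}\label{lem:lip}
There is a $C^r$-neighborhood $\cU$ of $X_0$, consisting of fields of type $\T^k$ and order $r$, such that $\|u_{i,X}-\omega_0\|_{C^r}\leq\eta/2$ and
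\[
\big|u_{i,X'}(\theta)-u_{i,X}(\theta)-(X'-X)^\theta(\theta,\sigma_{i,X'}(\theta))\big|\leq\tfrac1{24}\|X'-X\|_0
\]
for all $X,X'\in\cU$, all $i$ and all $\theta$.
\end{lemma}

\begin{proof}
The first inequality follows from Theorem~\ref{thm:persist}. For the second, we drop the index $i$ and set $G=X^z-D\sigma_X\cdot X^\theta$. By invariance, $G$ vanishes on the graph of $\sigma_X$. If $\cU$ is small, then
\[
\|D\sigma_X\|_{C^0}\leq1,\qquad\|\p_zG-J\|_0\leq\tfrac12,\qquad\|\p_zX^\theta\|_0\leq\tfrac1{96}.
\]
Let $(\theta(t),z(t))$ be an orbit of $X'$ on the graph of $\sigma_{X'}$, and put $\nu=z-\sigma_X(\theta)$. Then
\[
\dot\nu=J\nu+R,\qquad|R|\leq\tfrac12|\nu|+2\|X'-X\|_0.
\]
The function $\nu$ is bounded on $\R$, and each coordinate solves $\dot\nu_l=\pm\nu_l+R_l$. It follows that $\sup|\nu|\leq\sup|R|$, and hence $\sup|\nu|\leq4\|X'-X\|_0$. Since the orbit is arbitrary,
\[
\|\sigma_{X'}-\sigma_X\|_{C^0}\leq4\|X'-X\|_0.
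\]
The quantity to be estimated equals $|X^\theta(\theta,\sigma_{X'}(\theta))-X^\theta(\theta,\sigma_X(\theta))|$, which is at most $\frac4{96}\|X'-X\|_0$.
\end{proof}

Let $\cQ\subset\cQ_k$ be the set of smooth $X\in\cU$ for which every $u_{i,X}$ is $C^1$-conjugate to a constant field in $D_\gamma$. The map $X\mapsto u_{i,X}$ is continuous in the $C^0$ topology. So $\cQ$ is the projection of a Borel set of triples consisting of a field, conjugacies and frequencies. Its intersection with any finite-dimensional affine space is therefore a Suslin set, and in particular is Lebesgue measurable.

For $\lambda\in(\R^k)^q$, let $Z^0_\lambda=\sum_i\psi_i\,\lambda_i\cdot\p_\theta$. Let $\lambda\mapsto Z_\lambda$ be any linear family of smooth vector fields with
\begin{equation}\label{eq:probe}
\|Z_\lambda-Z^0_\lambda\|_0\leq|\lambda|/12.
\end{equation}
Such a family is injective and satisfies $\|Z_\lambda\|_0\leq2|\lambda|$. Choose $\delta\in(0,\eta]$, and then an open neighborhood $\cU_1$ of $X_0$, so small that
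\[
X+Z_\lambda\in\cU\qquad\text{and}\qquad\|u_{i,X}-\omega_0\|_{C^0}\leq\delta/3
\]
for all $X\in\cU_1$, $\lambda\in B_\delta$ and $i$.

For $X\in\cU_1$, the fields $u_{i,\lambda}=u_{i,X+Z_\lambda}$ satisfy \ref{K1} and \ref{K2}. They also satisfy \ref{K3}, by Lemma~\ref{lem:lip} and \eqref{eq:probe}, since $\frac1{12}+\frac2{24}=\frac16$. Lemma~\ref{lem:measure} now gives
\begin{equation}\label{eq:slices}
\operatorname{Leb}\{\lambda\in B_\delta:X+Z_\lambda\in\cQ\}>0\qquad\text{for every smooth }X\in\cU_1.
\end{equation}

To prove \ref{Cfinite}, use density to choose a family satisfying \eqref{eq:probe} inside some $\cV_{m_0}$. For all large $m\geq m_0$, the open set $\cU_1\cap\cV_m$ is nonempty. By \eqref{eq:slices}, $\cQ$ has positive measure in every affine subspace parallel to $\{Z_\lambda\}$ that meets this open set. Fubini's theorem shows that $\cQ\cap\cV_m$ has positive measure.

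To prove \ref{Cshy}, take $Z=Z^0$. Suppose that $S\supset\cQ_k$ is a Borel set and that a compactly supported probability measure $\pi$ vanishes on all its translates. After translating $\pi$, we may assume that its support contains $X_0$, so that $\pi(\cU_1)>0$. By Fubini's theorem and \eqref{eq:slices},
\[
0=\int_{B_\delta}\pi(S-Z_\lambda)\,d\lambda=\int\operatorname{Leb}\{\lambda\in B_\delta:X+Z_\lambda\in S\}\,d\pi(X)>0,
\]
which is a contradiction. \qed

\section{Invariant tori of polynomial vector fields on spheres}\label{sec:poly}

Let $\mathcal P_m$ be the space of vector fields on $S^n\subset\R^{n+1}$ that are restrictions of polynomial vector fields of degree at most $m$ tangent to the sphere. The union of these spaces is dense in the $C^\infty$ topology. To see this, extend a given tangent field to $\R^{n+1}$, approximate it on the unit ball by a polynomial field $V$, and replace $V$ by $V-\langle V,x\rangle x$. Since odd-dimensional spheres have Euler characteristic zero, Theorems~\ref{thmB} and~\ref{thmC} give the following.

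\begin{corollary}
Let $n\geq5$ be odd and let $2\leq k\leq n-3$. For all sufficiently large $m$, the space $\mathcal P_m$ contains a nonempty open set of fields all of whose orbits tend, in both time directions, to finitely many normally hyperbolic invariant $k$-tori. It also contains a set of positive Lebesgue measure of such fields for which the motion on every one of these tori is quasi-periodic with $k$ independent frequencies.
\end{corollary}

Consequently, a random field drawn from any nondegenerate Gaussian distribution on $\mathcal P_m$ has, with positive probability, neither zeros nor periodic orbits. The proof gives no estimate of the degree $m$ or of this probability.

The method does not reach $S^3$. There, a Morse--Bott function with only two-dimensional critical tori does not exist, by Remark~\ref{rm:codim2}, and invariant circles without zeros are periodic orbits. We do not know whether almost every nonsingular vector field on $S^3$ has a periodic orbit.

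\end{document}
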